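\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{The Exact Trade-off between Sparsity and Error\\ for Nonnegative Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xopt}{x^{*}}
\newcommand{\xalg}{x_{\mathrm{alg}}}
\newcommand{\su}[1]{^{(#1)}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cost}{\mathrm{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
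We determine how well a polynomial time algorithm can solve a nonnegative linear system $Ax=b$ using $Ck$ columns, when some nonnegative combination of $k$ columns has relative $\ell_1$ error $\eta$. The answer is
\[ G(C,\eta)=\min_{0\le\lambda\le1}\big\{\E\,|\lambda\cdot\mathrm{Poisson}(C)-1|+\eta\lambda C\big\}. \]
A deterministic greedy algorithm attains this relative error, and for every fixed $C$ and $\eta$ it is NP-hard to lower it by any constant. In particular, $k\lceil 2/(\pi\eps^2)\rceil$ columns give error $\eta+\eps$, and the constant $2/\pi$ is optimal. This improves the $O(k/\eps^3)$ bound of Bhaskara, Suresh and Zadimoghaddam, and proves their conjecture that the right order is $k/\eps^2$, with no logarithmic loss.

As an application, in any fixed dimension we learn a mixture of $k$ axis-aligned Gaussians to statistical distance $\eps$ in polynomial time, using $O(k/\eps^2)$ components.
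\end{abstract}

\section{Introduction}\label{sec:intro}

In {\em sparse approximation} we are given a matrix $A$ and a vector $b$, and we look for a vector $x$ with few nonzero entries such that $Ax$ is close to $b$. The problem is NP-hard~\cite{Nat}. Foster, Karloff and Thaler~\cite{FKT} showed, under a standard complexity assumption, that it stays hard when the algorithm may use many extra columns and also make a small error. Most positive results therefore depend on the conditioning of $A$.

Bhaskara, Suresh and Zadimoghaddam~\cite{BSZ} discovered that nonnegativity can take the place of conditioning. If $A$ and $b$ are nonnegative and $Ax=b$ has a nonnegative $k$-sparse solution, their algorithm finds an $O(k/\eps^3)$-sparse $x$ with $\norm{Ax-b}_1\le\eps\norm{b}_1$. They conjectured that the best sparsity achievable efficiently is $k/\eps^2$, up to factors of $\log(1/\eps)$. Their theorem tolerates noise only in the form of a small multiplicative excess in each row. Bhaskara and Lattanzi~\cite{BL} later gave an algorithm that competes with the best nonnegative $k$-sparse vector under general $\ell_1$ noise.\footnote{As we recall it, their bound is relative error $O(\sqrt{\eta+\delta})$ with $O(k\log(1/\delta)/\delta^2)$ columns, where $\eta$ is the optimal relative error. We have not rechecked this statement and do not use it. By Theorem~\ref{thm:hard}, unless $\mathcal P=\mathcal{NP}$, no polynomial time algorithm has a better worst-case guarantee than ours at any fixed $C$ and $\eta$.} These two papers are the closest earlier work that we know of.

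We find the whole trade-off. Let $N_C$ be a Poisson random variable of mean $C$, and put
\begin{equation}\label{eq:G}
G(C,\eta):=\min_{0\le\lambda\le1}\big\{\E\,|\lambda N_C-1|+\eta\lambda C\big\}.
\end{equation}

\begin{theorem}\label{thm:informal}(Informal)
Let $A$ and $b$ be nonnegative, and let some nonnegative $k$-sparse vector have $\ell_1$ error at most $\eta\norm{b}_1$. Then a nonnegative $Ck$-sparse vector of error at most $G(C,\eta)\norm{b}_1$ can be found in polynomial time. For all constants $C$, $\eta$ and $\gamma>0$, it is NP-hard to find a $Ck$-sparse vector of error at most $(G(C,\eta)-\gamma)\norm{b}_1$.
\end{theorem}

For integer $C$ we have $G(C,\eta)\le\eta+\sqrt{2/(\pi C)}$. So $k\lceil 2/(\pi\eps^2)\rceil$ columns come within $\eps\norm{b}_1$ of the best $k$-sparse error, whatever that error is. The theorem also has content when no extra columns are allowed. For a system with an exact nonnegative $k$-sparse solution, the best relative error that can be guaranteed efficiently with $k$ columns is $G(1,0)=3/e-1/2\approx0.604$. In the $\ell_2$ norm, the corresponding threshold for $Ck$ columns is $1/\sqrt{C+1}$ (Remark~\ref{rem:lp}).

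Like the algorithm of~\cite{BSZ}, ours adds one scaled column at a time so as to minimize a potential. The gain comes from the choice of potential. We use the expected final error of an idealized random completion of the current solution, so the potential changes from step to step. This way of designing a greedy algorithm goes back to Young's oblivious rounding~\cite{Young}, and binomial potentials indexed by the remaining time appear in Freund's boost-by-majority algorithm~\cite{Freund}.

\subsubsection*{Learning mixture models}
The motivating application in~\cite{BSZ} is to learn a mixture of $k$ axis-aligned Gaussians in low dimension, without separation assumptions, by a mixture with somewhat more components. Their learner uses $O(k/\eps^3)$ components, and our improvement carries over.

\begin{theorem}\label{thm:gauss-informal}(Informal)
A mixture of $k$ axis-aligned Gaussians in $\rr^d$ can be learned to statistical distance $\eps$ by a mixture of $O(k/\eps^2)$ such Gaussians, with $(kd/\eps)^{O(d)}$ samples and time.
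\end{theorem}

The improvement claimed here is only in the number of components. For $d=1$, Liu, Li and Moitra~\cite{LLM} obtain $\widetilde O(k)$ components by using the analytic structure of Gaussians.

\paragraph{Why can one not do better?}
It is shown in~\cite{BSZ} that sparsity $o(k\log(1/\eps))$ is NP-hard to achieve. The evidence given there for $k/\eps^2$ rests on an average-case assumption about a planted set cover problem. Our lower bound needs only $\mathcal P\ne\mathcal{NP}$, and it holds even if the output may have negative entries.

The reduction builds on Feige's partition systems~\cite{Feige}. Poisson expectations are known to give the approximation thresholds of multi-coverage~\cite{BFGG} and of other concave coverage problems~\cite{DMMS,BFF}, and we borrow the comparison of binomial and Poisson variables from that work. In those problems one selects $k$ sets, each with coefficient one, and the objective is monotone. Here a solution has unbounded real coefficients, and it can spread its $Ck$ columns unevenly over the instance. Section~\ref{sec:lower} shows that neither freedom helps.

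\subsection{Basic notation}
The matrix $A$ is $m\times n$, with columns $A_1,\dots,A_n$. A vector is $s$-sparse if at most $s$ of its entries are nonzero, $e_i$ is the $i$th standard basis vector, and $[n]=\{1,\dots,n\}$. We write $\Bin(r,\kappa)$ for a binomial variable with $r$ trials and success probability $\kappa$. For $p\ge1$, we define $G_p(C,\eta)$ as in~\eqref{eq:G}, with $|\lambda N_C-1|^p$ in place of $|\lambda N_C-1|$. The values and estimates of $G$ quoted above are proved in Lemma~\ref{lem:values}.

\section{Approximate sparse solutions}\label{sec:algo}

\subsection{Outline}
Suppose that $b=v_1+\dots+v_k$, where each $v_l$ is a nonnegative multiple of a column. If we knew the $v_l$, we could build a solution by repeatedly adding $\lambda v_l$ for a random $l$, where $\lambda$ is a step size. One step adds to row $j$ an amount in $[0,\lambda b_j]$ with mean $\lambda b_j/k$. For a convex loss, the worst such increment equals $\lambda b_j$ with probability $1/k$ and is zero otherwise. This worst case does not depend on the unknown $v_l$, so an algorithm can plan against it.

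Accordingly, if the current value of $Ax$ is $y$ and $r$ steps remain, we use the potential
\begin{equation}\label{eq:phi}
\Phi_r(y):=\E\,\norm{y+\lambda B_r\,b-b}_1,\qquad B_r\sim\Bin(r,1/k).
\end{equation}
At the end, $\Phi_0(y)$ is the true error. At the start, $\Phi_T(0)=\E|\lambda B_T-1|\cdot\norm{b}_1$. We show that in between the potential rises only on account of the noise, which gives the following.

\begin{theorem}\label{thm:main}
Let $A$ and $b$ have nonnegative rational entries, and let $k,T$ be positive integers. Assume that $\norm{A\xopt-b}_1\le\eta\norm{b}_1$ for some $k$-sparse $\xopt\ge0$. There is a deterministic algorithm, which is not given $\eta$ and runs in time polynomial in $T$ and the input length, that returns a $T$-sparse $\xalg\ge0$ with
\[ \norm{A\xalg-b}_1\le G(T/k,\eta)\,\norm{b}_1. \]
For $T=k\lceil2/(\pi\eps^2)\rceil$, the right side is at most $(\eta+\eps)\norm{b}_1$.
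\end{theorem}

For comparison, Theorem~2.1 of~\cite{BSZ} assumes that $\norm{A\xopt}_1=\norm{b}_1$ and $A\xopt\le(1+\eps/16)b$. These conditions allow $\eta=\eps/8$. Theorem~\ref{thm:main}, applied with $7\eps/8$, then gives error $\eps\norm{b}_1$ with at most $k\lceil1/\eps^2\rceil$ columns.

\subsection{Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
procedure \textsf{greedy}$(A,b,k,T)$
\begin{enumerate}
\item For each $\lambda\in\{1,\frac12,\dots,\frac1T\}$, define $\Phi_r$ by~\eqref{eq:phi}, set $x\su0=0$, and for $t=1,\dots,T$:
\begin{enumerate}
\item choose $i\in[n]$ and $\theta\ge0$ to minimize $\Phi_{T-t}(Ax\su{t-1}+\theta A_i)$;
\item put $x\su t=x\su{t-1}+\theta e_i$.
\end{enumerate}
\item Among the zero vector and the $T$ vectors $x\su T$ obtained, return one of least error.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Running time.}
For fixed $i$, the objective in step 1(a) is a nonnegative combination of at most $mT$ absolute values of affine functions of $\theta$. It is minimized at a weighted median of the breakpoints or at $0$, so an iteration takes $O(mnT)$ arithmetic operations. To bound the bit lengths, scale $A$ and $b$ by a common factor to make them integral, and let $\lambda=1/s$. With $y=Ax\su{t-1}$, a nonzero step has the form $\theta=((1-l/s)b_j-y_j)/A_{ji}$ for an integer $l\ge0$. Hence $\theta\le\norm{b}_\infty$, and by induction the entries of $x\su t$ have a common denominator equal to $s$ times a product of at most $t$ entries of $A$. All numbers therefore have polynomial length.

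\medskip
The analysis rests on one lemma, which says that a good step is always available.

\begin{lemma}\label{lem:progress}
Let $\xopt\ge0$ be $k$-sparse. For all $\lambda\ge0$, $r\ge0$ and $y\in\rr^m$, there are $i\in[n]$ and $\theta\ge0$ with
\[ \Phi_r(y+\theta A_i)\le\Phi_{r+1}(y)+\frac{\lambda}{k}\norm{A\xopt-b}_1. \]
\end{lemma}
\begin{proof}
Write $A\xopt=v_1+\dots+v_k$, where each $v_l$ is a nonnegative multiple of a column, possibly zero. For a row $j$, let
\[ f_j(s):=\E\,|y_j+s+(\lambda B_r-1)b_j|-\E\,|y_j+(\lambda B_r-1)b_j|. \]
This function is convex and $1$-Lipschitz, and $f_j(0)=0$. By Lemma~\ref{lem:super} it is superadditive on $[0,\infty)$. Since the $v_l$ are nonnegative,
\begin{equation}\label{eq:row}
\sum_{l=1}^k f_j\big(\lambda(v_l)_j\big)\le f_j\big(\lambda(A\xopt)_j\big)\le f_j(\lambda b_j)+\lambda\,|(A\xopt)_j-b_j|.
\end{equation}
For every vector $v$ we have $\sum_jf_j(v_j)=\Phi_r(y+v)-\Phi_r(y)$. Summing~\eqref{eq:row} over $j$ and dividing by $k$ thus gives
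\[ \frac1k\sum_{l=1}^k\Phi_r(y+\lambda v_l)\le\Big(1-\frac1k\Big)\Phi_r(y)+\frac1k\,\Phi_r(y+\lambda b)+\frac\lambda k\norm{A\xopt-b}_1. \]
The first two terms on the right add up to $\Phi_{r+1}(y)$, as one sees by conditioning on one of the $r+1$ trials in $B_{r+1}$. Some $l$ does at least as well as the average on the left, and we take $\theta A_i=\lambda v_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is nonnegative and $T$-sparse by construction. Put $C=T/k$ and consider one value of $\lambda$. By Lemma~\ref{lem:progress},
\[ \Phi_{T-t}(Ax\su t)\le\Phi_{T-t+1}(Ax\su{t-1})+\frac{\lambda\eta}{k}\norm{b}_1\qquad(t=1,\dots,T). \]
Adding these inequalities,
\[ \norm{Ax\su T-b}_1\le H(\lambda)\norm{b}_1,\qquad\text{where } H(\lambda):=\E|\lambda B_T-1|+\eta\lambda C. \]
The zero vector has error $H(0)\norm{b}_1$. The function $H$ is piecewise linear with breakpoints among $1,\frac12,\dots,\frac1T$, so its minimum over $[0,1]$ is attained at one of these points or at $0$. The output therefore has error at most $\min_{[0,1]}H\cdot\norm{b}_1$.

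By Lemma~\ref{lem:poisson}, $\E|\lambda B_T-1|\le\E|\lambda N_C-1|$ for every $\lambda$, and so $\min_{[0,1]}H\le G(C,\eta)$. The last assertion of the theorem follows from Lemma~\ref{lem:values}(a).
\end{proof}

\begin{remark}\label{rem:lp}
If $A\xopt=b$, the Lipschitz property is not needed in~\eqref{eq:row}, and the argument applies with $\norm{\cdot}_p^p$ in~\eqref{eq:phi} for any $p\ge1$. With the $\lambda$ that attains $G_p(C,0)$, steps 1(a) and 1(b) then give $\norm{Ax\su T-b}_p^p\le G_p(C,0)\norm{b}_p^p$. For $p=2$ we take $\lambda=1/(C+1)$, each step minimizes a quadratic, and we get
\[ \norm{Ax\su T-b}_2\le\norm{b}_2/\sqrt{C+1}. \]
Theorem~\ref{thm:hard} shows that these bounds are optimal as well.
\end{remark}

\section{Learning Gaussian mixtures}\label{sec:gauss}

\subsection{Notation}
Let $f=\sum_{r=1}^kw_rf_r$ be the unknown density, where each $f_r$ is a product of $d$ univariate Gaussian densities $\cN(\mu,\sigma^2)$. A finite set of {\em cut points} on each axis divides that axis into intervals, and divides $\rr^d$ into a family $\cS$ of rectangular cells. For an integrable function $g$, let $g(S)$ be its integral over the cell $S$. Let $g^{\cS}$ equal the average of $g$ on each bounded cell, and zero on the unbounded cells. The map $g\mapsto g^{\cS}$ is linear, and
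\begin{equation}\label{eq:flat}
\norm{g^{\cS}}_1\le\sum_{S\in\cS}|g(S)|.
\end{equation}
In this section, arithmetic on real numbers and evaluation of the Gaussian distribution function have unit cost.

\subsection{Algorithm}
We follow the plan of~\cite{BSZ}: the samples determine a grid and a finite set of candidate components, and these define a linear system. Let $\eps\le1/8$, $\beta=(\eps/d)^2$ and $\alpha=c\beta\eps/k$, where $c>0$ is a small absolute constant fixed in Lemma~\ref{lem:cand}.

\begin{defn}
A {\em candidate} is a product $g=\prod_{i=1}^d\cN(a_i,(a_i'-a_i)^2)$, where $a_i<a_i'$ are cut points of axis $i$, and the $i$th factor gives mass at most $\beta$ to every interval of axis $i$.
\end{defn}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
procedure \textsf{fit}$(k,\eps)$
\begin{enumerate}
\item Choose $M=O(\alpha^{-1}\log(d/\alpha))$ with $d(M+1)(1-\alpha)^M\le1/20$. Draw $M$ samples and use their coordinates as cut points. This gives $m=(M+1)^d$ cells.
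\item Let $A$ have a row for each cell $S$ and a column for each candidate $g$, with entry $g(S)$.
\item Let $b$ be the empirical distribution on the cells of $\lceil400m/\eps^2\rceil$ fresh samples.
\item Compute $x=\textsf{greedy}(A,b,k,k\lceil2/(\pi\eps^2)\rceil)$ and return $\hat f=\sum_gx_g\,g/\norm{x}_1$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Proof of correctness}
The first lemma is a version of the flattening bound of~\cite{BSZ}. We include a short proof.

\begin{lemma}\label{lem:flat}
Every candidate $g$ satisfies $\norm{g-g^{\cS}}_1\le11\eps$.
\end{lemma}
\begin{proof}
The function $g^{\cS}$ is the product of the flattened factors, each of which has mass at most one. Replacing the factors one at a time, it suffices to prove the bound $11\sqrt\beta$ in one dimension. There we may assume that $g=\cN(0,1)$.

An interval $I$ of length at most $\sqrt\beta$ contributes at most $\sqrt\beta\int_I|g'|$. These contributions total at most $\sqrt\beta$. A longer interval contributes at most $2g(I)$. Since $g(I)\le\beta$, it is not contained in the interval $J=\{g\ge\sqrt\beta\}$, and so at most two long intervals meet $J$. The complement of $J$ has mass at most $\sqrt{2\pi\beta}$, by the Gaussian tail bound $\Pr[|Z|>t]\le e^{-t^2/2}$ (or trivially, if $J$ is empty). The total is at most $\sqrt\beta+4\beta+2\sqrt{2\pi\beta}\le11\sqrt\beta$.
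\end{proof}

\begin{lemma}\label{lem:cand}
Suppose that each interval of each axis has mass at most $\alpha$ under the corresponding marginal of $f$. If $w_r\ge\eps/k$, then some candidate $g_r$ has $\norm{g_r-f_r}_1\le\eps$.
\end{lemma}
\begin{proof}
Fix an axis, and translate and rescale it so that the factor of $f_r$ is $\cN(0,1)$. This factor gives each interval mass at most $\alpha/w_r\le c\beta$, and its density exceeds $1/20$ on $[0,2]$. Put $\delta=20c\beta$, which is at most $1/2$ for small $c$. There must then be cut points $a\in[0,\delta]$ and $a'\in[1,1+\delta]$. The density $\cN(a,(a'-a)^2)$ is within $O(\delta)$ of $\cN(0,1)$ in $\ell_1$, and we choose $c$ so that this distance is at most $\beta/2$. It then gives each interval mass at most $c\beta+\beta/2\le\beta$. The product of these densities over the axes is a candidate within $d\beta/2\le\eps$ of $f_r$.
\end{proof}

\begin{theorem}\label{thm:gauss}
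With probability at least $9/10$, procedure \textsf{fit} returns a mixture $\hat f$ of at most $k\lceil2/(\pi\eps^2)\rceil$ axis-aligned Gaussians with $\norm{\hat f-f}_1\le41\eps$. It uses $(kd/\eps)^{O(d)}$ samples and time.
\end{theorem}
\begin{proof}
On each axis the masses of the intervals are the spacings of $M$ uniform points in $[0,1]$, and each exceeds $\alpha$ with probability $(1-\alpha)^M$. So the hypothesis of Lemma~\ref{lem:cand} fails with probability at most $1/20$. By Cauchy--Schwarz, $\E\sum_S|b_S-f(S)|\le\eps/20$, so this sum exceeds $\eps$ with probability at most $1/20$. Assume that neither failure occurs.

Let $f^*=\sum_{r:w_r\ge\eps/k}w_rg_r$, and let $\xopt$ be its $k$-sparse coefficient vector. Then $\norm{f^*-f}_1\le2\eps$ and $\norm{A\xopt-b}_1\le3\eps$. The error analysis of Theorem~\ref{thm:main} does not use rationality, so $\norm{Ax-b}_1\le4\eps$. The columns of $A$ and the vector $b$ each sum to one, and hence $\big|\norm{x}_1-1\big|\le4\eps\le1/2$. For $\tilde f=\sum_gx_g\,g$, Lemma~\ref{lem:flat} and~\eqref{eq:flat} give
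\[ \norm{\tilde f-f^*}_1\le11\eps\,(\norm{x}_1+\norm{\xopt}_1)+\norm{Ax-A\xopt}_1\le35\eps. \]
Normalizing $\tilde f$ moves it by at most $4\eps$, so $\norm{\hat f-f}_1\le41\eps$. Finally, $A$ has $(M+1)^d$ rows and at most $M^{2d}$ columns, which gives the bounds on samples and time.
\end{proof}

\section{Lower bounds}\label{sec:lower}
We now show that Theorem~\ref{thm:main} is tight for every choice of the parameters.

\begin{theorem}\label{thm:hard}
Fix $C>0$, $\gamma>0$ and a rational $\eta\in[0,1]$. Given nonnegative rational $A,b$ and an integer $k$, it is NP-hard to distinguish between these cases.
\begin{itemize}
\item {\sc Yes}: some $k$-sparse $\xopt\in\{0,1\}^n$ has $\norm{A\xopt-b}_1\le\eta\norm{b}_1$.
\item {\sc No}: every $Ck$-sparse $x\in\rr^n$ has $\norm{Ax-b}_1>(G(C,\eta)-\gamma)\norm{b}_1$.
\end{itemize}
For $\eta=0$ and any fixed $p\ge1$, the same holds with $\norm{Ax-b}_p^p>(G_p(C,0)-\gamma)\norm{b}_p^p$ in the {\sc No} case.
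\end{theorem}

Since $G$ is continuous, the restriction to rational $\eta$ loses nothing. By Lemma~\ref{lem:values}(b), $G(c/\eps^2,0)/\eps\to\sqrt{2/(\pi c)}$ as $\eps\to0$. This gives the following corollary, which together with Theorem~\ref{thm:main} settles the conjecture of~\cite{BSZ}.

\begin{corollary}
Let $0<c<2/\pi$, and let $\eps>0$ be a sufficiently small constant. For nonnegative systems with an exact nonnegative $k$-sparse solution, it is NP-hard to find a $(ck/\eps^2)$-sparse $x$ with $\norm{Ax-b}_1\le\eps\norm{b}_1$.
\end{corollary}

\paragraph{Hard instances of Label Cover.}
An instance consists of a biregular bipartite graph with sides $U$ and $W$, alphabets $\Sigma$ and $\Gamma$, and a map $\varphi_{uw}:\Sigma\to\Gamma$ for each edge $uw$. A labeling $\sigma$ gives labels from $\Sigma$ to $U$ and labels from $\Gamma$ to $W$. It satisfies $uw$ if $\varphi_{uw}(\sigma(u))=\sigma(w)$. We use the following consequence of the PCP theorem~\cite{AS,ALMSS} and parallel repetition~\cite{Raz}; see~\cite[Section~2]{Feige} for the regular form. For every $\tau>0$ there are fixed finite alphabets for which it is NP-hard to distinguish between these cases.
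\begin{itemize}
\item {\sc Yes}: some labeling satisfies every edge.
\item {\sc No}: every labeling satisfies at most a $\tau$ fraction of the edges.
\end{itemize}

\paragraph{The reduction.}
We use Feige's partition gadget with $h$ parts, but we attach the columns to $q$-tuples of vertices, of which each test reads one position. This forces a sparse solution to spend nearly the same number of columns around almost every $w\in W$. Control of the average alone would not suffice, because $G$ is a minimum over $\lambda$ and we cannot appeal to convexity in $C$. Hiding a question among random ones is an idea of Feige and Kilian~\cite{FK}, and our use of it is close to Moshkovitz's fortification~\cite{Mosh}. The constants $h,q,\tau$ are chosen at the end.

\begin{defn}
A {\em probe} at $w\in W$ is a pair $P=(\bu,s)\in U^q\times[q]$ such that $u_s$ is adjacent to $w$. For $\ba\in\Sigma^q$ we write $\varphi_P(\ba)=\varphi_{u_sw}(a_s)$.
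\end{defn}

In a uniform probe at $w$, the position $s$ is uniform, $u_s$ is a uniform neighbor of $w$, and the other entries of $\bu$ are independent and uniform in $U$. By biregularity, all $w$ have equally many probes, and if $w$ is also uniform then $\bu$ is uniform in $U^q$.

Let $k=|U|^q$. We define a matrix $A^0$ with a column for each $(\bu,\ba)\in U^q\times\Sigma^q$. It has a row for each tuple $(w,P_1,\dots,P_h,z)$, where $P_1,\dots,P_h$ are probes at $w$ and $z$ is a map from $\Gamma$ to $[h]$. The entry of $A^0x$ in this row is
\begin{equation}\label{eq:rows}
\sum_{t=1}^hY_x(P_t,z,t),\qquad\text{where}\quad Y_x(P,z,t):=\sum_{\ba\,:\,z(\varphi_P(\ba))=t}x_{\bu,\ba}\quad\text{for }P=(\bu,s).
\end{equation}
The entries of $A^0$ are nonnegative integers, and its size is polynomial for constant $h,q,\tau$. Let $m_0$ be its number of rows, and set
\[ A=\begin{pmatrix}A^0\\ (\eta m_0/k)\,I\end{pmatrix},\qquad b=\begin{pmatrix}\ones\\0\end{pmatrix}. \]
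Let $Y$ be the entry of $A^0x$ in a uniformly random row, and define
\[ \cost(x):=\E|Y-1|^p+\eta\norm{x}_1/k. \]
If $p=1$ or $\eta=0$, then $\cost(x)=\norm{Ax-b}_p^p/\norm{b}_p^p$. We can therefore prove both parts of the theorem at once.

\paragraph{Sparse vectors in a {\sc No} instance.}
For the next two lemmas, fix a {\sc No} instance, a $Ck$-sparse real vector $x$ and an integer $M\ge1$. Call $\bu$ {\em heavy} if $x_{\bu,\ba}\ne0$ for more than $M$ values of $\ba$. At most a $C/M$ fraction of the tuples are heavy. Obtain $\bar x$ from $x$ by setting all entries at heavy tuples to zero, and put
\[ L(\bu):=\{\ba:\bar x_{\bu,\ba}\ne0\},\qquad c(w):=\E\,|L(\bu)|, \]
where the expectation is over a uniform probe $(\bu,s)$ at $w$.

\begin{lemma}\label{lem:even}
For uniform $w$, we have $\Pr[c(w)>C+1/h]\le h^2M^2/q$.
\end{lemma}
\begin{proof}
Let $\bu$ be uniform in $U^q$, let $\mu=\E|L(\bu)|\le C$, and put $g_s(u)=\E\big[\,|L(\bu)|\;\big|\;u_s=u\big]-\mu$. Then $g_s(u_s)$ is the orthogonal projection of $|L(\bu)|-\mu$ onto the space of mean-zero functions of $u_s$. These $q$ spaces are mutually orthogonal, so
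\[ \sum_{s=1}^q\E_u\,g_s(u)^2\le\mathrm{Var}\,|L(\bu)|\le M^2. \]
Now $c(w)-\mu$ is the average of $g_s(u)$ over $s\in[q]$ and the neighbors $u$ of $w$. Jensen's inequality and biregularity give $\E_w(c(w)-\mu)^2\le M^2/q$. The claim follows from Markov's inequality.
\end{proof}

Next we compare $Y$ with a sum of independent terms. Pick a uniform $w$ and independent uniform probes $P_1,\dots,P_h$ at $w$. Independently, pick $h$ independent uniform maps $z_1,\dots,z_h:\Gamma\to[h]$, and put
\[ \xi_t:=Y_{\bar x}(P_t,z_t,t),\qquad S:=\xi_1+\dots+\xi_h. \]
Given $w$, the $\xi_t$ are independent, and by symmetry among the values in $[h]$ they are identically distributed. Each entry $\bar x_{\bu,\ba}$ at the probed tuple is included in $\xi_t$ with probability $1/h$. Hence
\begin{equation}\label{eq:xi}
\Pr[\xi_1\ne0\mid w]\le c(w)/h,\qquad h\,\E|\xi_1|\le\norm{x}_1/k.
\end{equation}

\begin{lemma}\label{lem:decouple}
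The total variation distance between the laws of $Y$ and $S$ is at most $hC/M+h^2M^2\tau$.
\end{lemma}
\begin{proof}
Let $\bar Y$ be the entry of $A^0\bar x$ in the row that defines $Y$. Then $Y=\bar Y$ unless one of the $h$ probed tuples is heavy, which has probability at most $hC/M$.

For a probe $P=(\bu,s)$, let $\Lambda(P)=\varphi_P(L(\bu))\subseteq\Gamma$. We claim that for uniform $w$ and independent uniform probes $P,P'$ at $w$,
\begin{equation}\label{eq:collide}
\Pr[\Lambda(P)\cap\Lambda(P')\ne\emptyset]\le M^2\tau.
\end{equation}
To prove this, label the vertices independently at random. For $u\in U$, choose a uniform $s$, a uniform $\bu$ subject to $u_s=u$, and a uniform $\ba\in L(\bu)$, and give $u$ the label $a_s$. For $w\in W$, choose a uniform probe $P'$ at $w$ and a uniform label from $\Lambda(P')$. When a set is empty, use an arbitrary label. For a uniform edge $uw$, the vertex $w$ is uniform, and the pair $P=(\bu,s)$ chosen by $u$ and the probe $P'$ are independent uniform probes at $w$. Given probes whose sets intersect, the edge is satisfied with probability at least $1/M^2$. The expected fraction of satisfied edges is at most $\tau$, which proves~\eqref{eq:collide}.

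Thus $\Lambda(P_1),\dots,\Lambda(P_h)$ are pairwise disjoint, except with probability at most $h^2M^2\tau$. Fix $w,P_1,\dots,P_h$ for which they are disjoint. The term $Y_{\bar x}(P_t,z,t)$ depends only on the restriction of $z$ to $\Lambda(P_t)$, and these restrictions are independent. So $\bar Y$ and $S$ have the same conditional law, and the lemma follows.
\end{proof}

The last lemma says that for sums of this kind, equal coefficients are best. Closeness in total variation controls only bounded functions, and the entries of $x$ are unbounded, so we need the statement for a truncated loss. Let
\[ F(h,\kappa):=\min_{0\le\lambda\le1}\big\{\E|\lambda\Bin(h,\kappa)-1|^p+\eta\lambda h\kappa\big\}. \]
Taking $\lambda=0$ shows that $F(h,\kappa)\le1$.

\begin{lemma}\label{lem:iid}
Let $0<\kappa\le1/2$, $R\ge1$ and $K=(h(R+1)+1)^p$. Let $\xi_1,\dots,\xi_h$ be i.i.d.\ real variables with finitely many values and with $\Pr[\xi_1\ne0]\le\kappa$. Then their sum $S$ satisfies
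\begin{equation}\label{eq:iid}
\E\min\{|S-1|^p,K\}+\eta h\,\E|\xi_1|\ge F(h,\kappa)-2^h/R.
\end{equation}
\end{lemma}
\begin{proof}
We first prove the bound without truncation,
\begin{equation}\label{eq:untrunc}
\E|S-1|^p+\eta h\,\E|\xi_1|\ge F(h,\kappa).
\end{equation}
We may realize $\xi_t$ as $I_t\zeta_t$, where the $I_t$ are Bernoulli with mean $\kappa$, the $\zeta_t$ are identically distributed and may take the value zero, and all $2h$ variables are independent. Put $\lambda=\E\zeta_1$. Jensen's inequality, applied conditionally on the $I_t$, gives $\E|S-1|^p\ge\E|\lambda\Bin(h,\kappa)-1|^p$. Also $\E|\xi_1|\ge\kappa|\lambda|$. Moving $\lambda$ to the nearest point of $[0,1]$ increases neither $|\lambda|$ nor $|\lambda s-1|$ for any integer $s\ge0$. This proves~\eqref{eq:untrunc}.

Now let $\rho=\Pr[|\xi_1|>R+1]$. With probability at least $h\rho\,2^{-h}$, one of the $|\xi_t|$ exceeds $R+1$ and the others vanish. In that event the truncated loss is at least $R$. So if $h\rho\ge2^h/R$, the left side of~\eqref{eq:iid} is at least $1$ and we are done.

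Otherwise, let $\mathcal E$ be the event that $|\xi_t|\le R+1$ for all $t$. Its probability is positive and at least $1-2^h/R$. Conditioned on $\mathcal E$, the $\xi_t$ are still i.i.d., each is nonzero with probability at most $\kappa$, and $|S-1|^p\le K$. Applying~\eqref{eq:untrunc} to the conditional law, we find that the left side of~\eqref{eq:iid} is at least $\Pr[\mathcal E]\,F(h,\kappa)\ge F(h,\kappa)-2^h/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a labeling $\sigma$ satisfies every edge. Set $\xopt_{\bu,\ba}=1$ if $\ba=(\sigma(u_1),\dots,\sigma(u_q))$, and $\xopt_{\bu,\ba}=0$ otherwise. This vector has exactly $k$ ones. For a probe $P$ at $w$, the term $Y_{\xopt}(P,z,t)$ is the indicator of $z(\sigma(w))=t$, so the sum in~\eqref{eq:rows} equals one. Hence $A^0\xopt=\ones$ and $\norm{A\xopt-b}_1=\eta m_0=\eta\norm{b}_1$.

For the {\sc No} case, put $\kappa_h=(C+1/h)/h$. We first note that
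\[ \liminf_{h\to\infty}F(h,\kappa_h)\ge G_p(C,\eta). \]
Indeed, take a subsequence that attains the lower limit and along which the minimizers $\lambda_h\in[0,1]$ converge. For each integer $s$ we have $\Pr[\Bin(h,\kappa_h)=s]\to\Pr[N_C=s]$, and Fatou's lemma gives the inequality. We can therefore fix $h$ with $\kappa_h\le1/2$ and $F(h,\kappa_h)\ge G_p(C,\eta)-\gamma/6$.

Let $x$ be $Ck$-sparse, and let $R$ and $K$ be as in Lemma~\ref{lem:iid}. By Lemma~\ref{lem:decouple} and~\eqref{eq:xi},
\[ \cost(x)\ge\E\min\{|S-1|^p,K\}+\eta h\,\E|\xi_1|-K\Big(\frac{hC}{M}+h^2M^2\tau\Big). \]
Condition on $w$ in the two expectations. If $c(w)\le C+1/h$, then by~\eqref{eq:xi} Lemma~\ref{lem:iid} applies with $\kappa=\kappa_h$. The other $w$ contribute a nonnegative amount, and by Lemma~\ref{lem:even} they have probability at most $h^2M^2/q$. Since $F\le1$,
\[ \cost(x)\ge F(h,\kappa_h)-\frac{2^h}{R}-\frac{KhC}{M}-Kh^2M^2\tau-\frac{h^2M^2}{q}. \]
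Choose $R$ (which fixes $K$), then $M$, and then $\tau$ and $q$, so that each of the four subtracted terms is at most $\gamma/6$. These choices depend only on $C,\eta,\gamma$ and $p$. The reduction therefore runs in polynomial time, and $\cost(x)>G_p(C,\eta)-\gamma$ as required.
\end{proof}

\appendix
\section{Auxiliary lemmas}
The first two lemmas are standard. The second plays a similar role in~\cite{BFGG,BFF}.

\begin{lemma}\label{lem:super}
If $f$ is convex on $[0,\infty)$ and $f(0)=0$, then $\sum_lf(s_l)\le f(\sum_ls_l)$ for all $s_1,\dots,s_k\ge0$.
\end{lemma}
\begin{proof}
Let $s=\sum_ls_l$, which we may assume is positive. Convexity gives $f(s_l)\le(s_l/s)f(s)$. Now sum over $l$.
\end{proof}

\begin{lemma}\label{lem:poisson}
If $f:\rr\to\rr$ is convex and of polynomial growth, then $\E f(\Bin(T,\kappa))\le\E f(N_{T\kappa})$.
\end{lemma}
\begin{proof}
For every real $y$ and every integer $s\ge0$, convexity gives $f(y+s)\ge f(y)+s\,(f(y+1)-f(y))$. Hence $\E f(y+N_\kappa)\ge(1-\kappa)f(y)+\kappa f(y+1)$. So we can replace the $T$ Bernoulli summands, one at a time, by independent Poisson variables of mean $\kappa$, and the expectation never decreases.
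\end{proof}

\begin{lemma}\label{lem:values}
The following hold.
\begin{itemize}
\item[(a)] For integer $C\ge1$, we have $G(C,\eta)\le\eta+\sqrt{2/(\pi C)}$.
\item[(b)] As the real number $C$ tends to infinity, $\sqrt C\,G(C,0)\to\sqrt{2/\pi}$.
\item[(c)] $G(1,0)=3/e-1/2$, and $G_2(C,0)=1/(C+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $P_s=\Pr[N_C=s]$, so that $sP_s=CP_{s-1}$. The sum below telescopes:
\[ \E|N_C-C|=2\sum_{s=0}^{C}(C-s)P_s=2CP_C. \]
Stirling's inequality gives $P_C\le1/\sqrt{2\pi C}$. Now take $\lambda=1/C$ in~\eqref{eq:G}.

(b) Let $Z_C=(N_C-C)/\sqrt C$, and let $Z$ be a standard Gaussian. By the central limit theorem and $\E Z_C^2=1$, we have $\E|Z_C-a|\to\E|Z-a|$ for each $a$. The convergence is uniform on bounded sets, because these functions of $a$ are $1$-Lipschitz. For $C\ge1$, the choice $\lambda=1/C$ gives $\sqrt C\,G(C,0)\le\E|Z_C|$, which is at most $1$ and tends to $\E|Z|=\sqrt{2/\pi}$.

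For the lower bound, let $\lambda$ be optimal. By Jensen's inequality, $|\lambda C-1|\le G(C,0)\le1/\sqrt C$. So $\lambda C\to1$, and $a=(1-\lambda C)/(\lambda\sqrt C)$ stays bounded. Therefore
\[ \sqrt C\,G(C,0)=\lambda C\,\E|Z_C-a|=\E|Z-a|+o(1)\ge\E|Z|+o(1). \]

(c) The convex function $\lambda\mapsto\E|\lambda N_1-1|$ has slope $1-4/e<0$ on $(\frac13,\frac12)$ and slope $1-2/e>0$ on $(\frac12,1)$. Its value at $\frac12$ is $-\frac12+2(P_0+\frac12P_1)=\frac3e-\frac12$. Finally, $\E(\lambda N_C-1)^2=\lambda^2C(C+1)-2\lambda C+1$ is least at $\lambda=1/(C+1)$, where it equals $1/(C+1)$.
\end{proof}

\end{document}
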